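\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Longest Ropes on Cylinders and in Narrow Pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rope is a system of $C^{1,1}$ curves with an embedded normal tube of radius $1$. We prove that on a round cylinder of any radius, no rope with $n$ strands is longer per unit height than the most closely packed $n$-fold helix. The competing ropes need not have any symmetry. We also show that the longest curves of bounded curvature in a narrow solid cylinder of $\mathbf{R}^{d}$ are helices. Consequently, the helix with pitch to radius ratio $2.512\ldots$ and the ideal double helix are the densest packings of one and two strands in the pipes that enclose them.
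\end{abstract}
\maketitle

\section{Introduction}

How much rope can be wound on a cylinder, or pushed into a pipe, per unit of height? This article answers the first question for every radius and every number of strands, and the second for narrow pipes. A \emph{rope} is a system of curves in $\mathbf{R}^{3}$ whose open normal discs of radius $1$ are disjoint. An \emph{$R$-rope}, for $R\geq1$, has in addition curvature at most $1/R$. The case $R=1$ is the usual perfectly flexible rope. We write points of $\mathbf{R}^{d}$ as $(x,z)\in\mathbf{R}^{d-1}\times\mathbf{R}$, and call
\[
S_{a}=\{|x|=a\}\quad\text{and}\quad Z_{a}=\{|x|\leq a\}
\]
the \emph{cylinder} and the \emph{pipe} of radius $a$. These sets confine the core curves, so the solid rope lies in $Z_{a+1}$.

Interest in such questions comes from the helices of proteins and DNA. In simulations of compact strings, Maritan, Micheletti, Trovato and Banavar [MMTB] found a helix with pitch to radius ratio $2.512\ldots$; see also [SM]. Przyby\l{} and Piera\'{n}ski [PP] determined the smallest pitch of a helical rope of each radius. It is limited by curvature when $a\leq a_{\ast}=0.862\ldots$ and by contact between turns when $a\geq a_{\ast}$, and the helix of [MMTB] is the one with $a=a_{\ast}$. Neukirch and van der Heijden [NH] treated \emph{$n$-plies}, which consist of $n$ equally spaced helices. The fraction of the enclosing pipe that a helix fills was studied by Olsen and Bohr [OB] and by Greenvall and Grason [GG]. The largest rotation per unit length of a ply was studied in [BO], [O] and [KT].

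The analytical results in these works compare helices with other helices. To our knowledge it has not been shown, for any of these packings, that a rope of another shape cannot do better. On the sphere, Gerlach and von der Mosel [GM1], [GM2] found the longest ropes among all curves for a sequence of thickness values.

The two mechanisms in [PP] are the two terms of the following formula for the normal injectivity radius $i(K)$. Here $\kappa$ is the curvature, and $MDC(K)$ is the infimum of the lengths of the chords normal to $K$ at both ends.

\medskip
\textbf{THICKNESS FORMULA} [LSDR], [CKS], [D, Theorem 4]. For every simple closed $C^{1,1}$ curve $K$,
\[
i(K)=\min\{(\sup\kappa)^{-1},\tfrac12 MDC(K)\}.
\]

\medskip
\textbf{Question.} Among all $R$-ropes with $n$ strands running along $S_{a}$, or along $Z_{a}$, which have the greatest length per unit height? Are they the closely packed helices?

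\medskip
We begin with the curvature restriction alone. The resulting problem has a complete answer in every dimension.

\begin{theorem}
Let $d\geq3$ and $0<a<R$. Let $\gamma:\mathbf{R}\rightarrow Z_{a}\subset\mathbf{R}^{d}$ be a unit speed curve of curvature at most $1/R$.

a. The height $z$ is strictly monotone along $\gamma$. An arc of $\gamma$ whose ends differ in height by $H$ has length at most
\[
\frac{H+2\sqrt{aR}}{\sqrt{1-a/R}}.
\]

b. The circular helices of curvature $1/R$ on $S_{a}$ have length $(1-a/R)^{-1/2}$ per unit height. They are the only periodic curves with this property.
\end{theorem}

No such bound holds for $a\geq R$, since a circle of radius $R$ then fits in the pipe.

Let $P(n,a,p)$ be the $n$-ply on $S_{a}$ with pitch $2\pi p$. Call $a>0$ \emph{admissible} if $n=1$ or $a\sin(\pi/n)\geq1$. For other radii, $n$ strands do not fit on $S_{a}$. Definition 4 gives two explicit numbers, $p_{b}$ from bending and $p_{c}$ from contact. We put
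\[
p=\max\{p_{b},p_{c}\},\qquad\nu=\sqrt{1+a^{2}/p^{2}},
\]
so that $P(n,a,p)$ has length $n\nu$ per unit height. For a rope $K$, let $K_{H}$ be its part in $0\leq z\leq H$. Let $\ell$ denote length, and $\Theta$ the total unsigned angle of rotation about the axis.

\begin{theorem}
Let $n\geq1$, $R\geq1$, and let $a$ be admissible. Then $P(n,a,p)$ is an $R$-rope. Let $K\subset S_{a}$ be any $R$-rope with $n$ strands, and possibly with other components.

a. There is $C=C(n,a,R)$ such that $\ell(K_{H})\leq n\nu H+C$ for all $H>0$.

b. If $K$ is periodic and has length $n\nu$ per unit height, then $K$ consists of $n$ helices of pitch $2\pi p$ and of the same handedness. They are equally spaced if $p=p_{c}$.

c. The ply also rotates fastest, both per unit height and per unit length:
\[
\limsup_{H\rightarrow\infty}\frac{\Theta(K_{H})}{H}\leq\frac{n}{p},\qquad
\limsup_{H\rightarrow\infty}\frac{\Theta(K_{H})}{\ell(K_{H})}\leq\frac{1}{\sqrt{a^{2}+p^{2}}}.
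\]
\end{theorem}

Together, the two theorems give the following results for ropes that may leave the wall.

\begin{theorem}
Parts (a) and (b) of Theorem 2 hold for $R$-ropes in the pipe $Z_{a}$ if $p_{b}\geq p_{c}$, and also if $(n,a)=(2,1)$. In particular:

i. For $R=1$ and $a\leq a_{\ast}$, the helix of curvature $1$ is the longest rope in $Z_{a}$ per unit height. This includes the helix of [MMTB].

ii. For $R\geq8/7$ and every $a<1$, the helix of curvature $1/R$ is the longest $R$-rope in $Z_{a}$ per unit height.

iii. The ideal double helix $P(2,1,1)$ is the longest rope with two strands in $Z_{1}$ per unit height.
\end{theorem}

Thus the Question is settled for all cylinders, and for pipes in the cases of Theorem 3. We do not settle the remaining pipes; see Remark 2.

The proof of Theorem 1 differentiates a multiple of $x\cdot x'$, a device that goes back to Chakerian [Ch]. The multiplier is chosen so that the estimate is exact on the helix. The proof of Theorem 2 is an area comparison, as in [GM1]. On a sphere, the area covered by a rope is proportional to its length. On a cylinder it depends on the direction of the rope. We therefore measure area on a smaller cylinder, through the contact points of the ply, and control the dependence on direction by an inscribed ellipse.

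Section 2 contains the definitions. Theorem 1 is proved in Section 3, and Theorems 2 and 3 in Section 4.

\section{Basic definitions for ropes and plies}

\begin{definition}
A unit speed $C^{1}$ curve $\gamma$ has curvature at most $\Lambda$ if $\gamma'$ is $\Lambda$-Lipschitz. Equivalently, the angle between $\gamma'(s)$ and $\gamma'(t)$ is at most $\Lambda|s-t|$ for all $s,t$ \emph{[D, Lemma 1]}.
\end{definition}

\begin{definition}
i. An $R$-rope is a nonempty closed subset $K\subset\mathbf{R}^{3}$ which is a one dimensional $C^{1,1}$ submanifold without boundary, has curvature at most $1/R$, and has pairwise disjoint open normal discs of radius $1$.

ii. A strand of $K$ is a component that meets every horizontal plane.

iii. A set or curve is periodic if it is invariant under an isometry that acts on the axis by a nonzero translation.

iv. On $S_{a}\subset\mathbf{R}^{3}$ we write $x=(a\cos\varphi,a\sin\varphi)$, and $\Theta=\int|\varphi'|\,ds$.
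\end{definition}

\begin{definition}
For $0<p<\infty$, the ply $P(n,a,p)$ is the union of the helices
\[
t\mapsto\bigl(a\cos(t+2\pi k/n),\ a\sin(t+2\pi k/n),\ pt\bigr),\qquad k=1,\dots,n.
\]
Their curvature is $a/(a^{2}+p^{2})$. For $p=\infty$ it is the union of $n$ equally spaced vertical lines on $S_{a}$.
\end{definition}

\begin{lemma}
A rope $K$ meets each open unit ball in at most one component, which is an open arc. Hence $K$ crosses each unit sphere transversally at most twice, and distinct components of $K$ are at distance at least $2$.
\end{lemma}

\begin{proof}
Let $y$ be the center of the ball. At a critical point of $|\cdot-y|^{2}$ on $K$ inside the ball, the open normal disc contains $y$. So there is at most one such point. Each component of the intersection contains a minimum of this function, and a closed component would contain two critical points. This proves the first statement.

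A transversal crossing of the sphere is an endpoint of the arc. For the last statement, take $y$ to be the midpoint of two points at distance less than $2$.
\end{proof}

The Thickness Formula is stated for compact curves, so we prove the part of it that we need for plies. We use the following result of Durumeric [D, Proposition 2b]: \emph{an arc of curvature at most $1$, which has both ends on a unit sphere and contains a point outside the closed ball, has length greater than $\pi$.}

\begin{lemma}
If a ply $P$ has curvature at most $1$ and $MDC(P)\geq2$, then its open normal discs of radius $1$ are disjoint.
\end{lemma}

\begin{proof}
Call two points of $P$ far if no subarc of length less than $\pi$ joins them. The symmetry group of $P$ is transitive, so the distance attains its minimum over far pairs. The chord of a subarc of length $\pi$ has a component of at least $\int_{-\pi/2}^{\pi/2}\cos t\,dt=2$ along the tangent at the middle of the subarc. Therefore a minimum less than $2$ would be an unconstrained local minimum, with a chord normal at both ends. This is excluded, so far points are at distance at least $2$.

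Suppose that $y$ lies in two of the discs. Their centers are then the ends of a subarc $\gamma$ of length less than $\pi$. By the quoted result, $\gamma$ stays in the closed unit ball about $y$. The function $f=\frac12|\gamma-y|^{2}$ satisfies $f''\geq1-|\gamma-y|\geq0$, and $f''>0$ near the ends. This contradicts the vanishing of $f'$ at both ends.
\end{proof}

\section{Longest Curves in a Pipe with Curvature Restrictions}

In this section $0<a<1$, and $\gamma=(x,z):\mathbf{R}\rightarrow Z_{a}\subset\mathbf{R}^{d}$ is a unit speed curve of curvature at most $1$. We write $T=\gamma'=(w,c)$, so that $|w|^{2}+c^{2}=1$.

A curve heading towards the wall needs room in which to turn. The first proposition makes this precise.

\begin{proposition}
At every point of $\gamma$,
\[
|c|\geq1-a\qquad\text{and}\qquad|x|^{2}+\frac{(x\cdot w)^{2}}{c^{2}}\leq a^{2}.
\]
\end{proposition}

\begin{proof}
Fix $s$ and a horizontal unit vector $e$. Write $|w(s)\cdot e|=\sin\beta$ with $0\leq\beta\leq\pi/2$. After reversing $\gamma$ if necessary, $w(s)\cdot e\geq0$. The curvature bound gives $w(s+t)\cdot e\geq\sin(\beta-t)$ for $0\leq t\leq\beta$. Hence
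\[
a\geq x(s+\beta)\cdot e\geq x(s)\cdot e+1-\cos\beta,
\]
that is,
\begin{equation}\label{room}
x\cdot e\leq a-1+\sqrt{1-(w\cdot e)^{2}}.
\end{equation}
Choosing $e$ parallel to $w$ with $x\cdot e\geq0$ gives $|c|\geq1-a$.

Since $a-1+\tau\leq a\tau$ for $\tau\leq1$, inequality \eqref{room} implies
\[
x\cdot e\leq a\sqrt{|e|^{2}-(w\cdot e)^{2}}.
\]
By homogeneity this holds for every horizontal vector $e$. Take $e=x+c^{-2}(x\cdot w)w$, and put $Q=|x|^{2}+c^{-2}(x\cdot w)^{2}$. Using $|w|^{2}=1-c^{2}$, we find
\[
x\cdot e=Q,\qquad w\cdot e=c^{-2}(x\cdot w),\qquad|e|^{2}-(w\cdot e)^{2}=Q.
\]
Thus $Q\leq a\sqrt{Q}$.
\end{proof}

In particular $c$ has constant sign, and we orient $\gamma$ so that $c>0$.

\begin{proposition}
Let $c_{0}=\sqrt{1-a}$ and $V=(x\cdot w)/(c+c_{0})$. Then $|V|\leq\sqrt{a}$, and the function $z(s)+V(s)-c_{0}s$ is nondecreasing. It is constant only if $\gamma$ is a circular helix of curvature $1$ on $S_{a}$.
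\end{proposition}

\begin{proof}
We have $a(c+c_{0})^{-2}<c^{-2}$. So Proposition 1 gives
\begin{equation}\label{Y}
|x|^{2}+aV^{2}\leq a^{2},
\end{equation}
with equality only if $x\cdot w=0$ and $|x|=a$. In particular $|V|\leq\sqrt{a}$.

The function $V$ is Lipschitz. With $Y=(x,-V)$, we have almost everywhere
\[
(c+c_{0})V'=|w|^{2}+x\cdot w'-Vc'=1-c^{2}+Y\cdot T'.
\]
Since $Y\cdot T=x\cdot w-Vc=c_{0}V$, the component of $Y$ normal to $T$ has squared length
\[
|x|^{2}+V^{2}-c_{0}^{2}V^{2}=|x|^{2}+aV^{2}\leq a^{2}.
\]
The vector $T'$ is normal to $T$ and $|T'|\leq1$. Hence $Y\cdot T'\geq-a$, and
\[
(c+c_{0})V'\geq1-a-c^{2}=(c_{0}-c)(c_{0}+c).
\]
This is the inequality $z'+V'\geq c_{0}$.

Suppose that equality holds almost everywhere. Then it holds in \eqref{Y}, so $V=0$, $c=c_{0}$ and $|x|=a$. Also $T'=-Y/a$, that is, $x''=-x/a$. Thus $x$ traces a plane circle of radius $a$ at constant speed, and $\gamma$ is a helix of curvature $1$.
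\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Rescale so that $R=1$. Monotonicity of $z$ follows from Proposition 1. By Proposition 2, an arc of length $L$ and height $H$ satisfies $c_{0}L\leq H+2\sqrt{a}$. Scaling back gives (a).

A helix of curvature $1$ on $S_{a}$ has $|w|^{2}=a$, and so $c=c_{0}$. If $\gamma$ is periodic, then so is $V$. If moreover its length per unit height is $1/c_{0}$, then $z+V-c_{0}s$ is both periodic and nondecreasing. It is therefore constant, and Proposition 2 gives (b).
\end{proof}

\section{Longest Ropes on a Cylinder}

From now on $d=3$. We first describe the closely packed plies. The contact equations below are those of [PP] and [NH]. We include a proof that they define ropes. Put
\[
F_{n}(\varepsilon)=\sin^{2}\varepsilon+\Bigl(\frac{\pi}{n}-\varepsilon\Bigr)\sin\varepsilon\cos\varepsilon,
\qquad\sigma(\varepsilon)=\frac{\sin\varepsilon\cos\varepsilon}{\pi-\varepsilon}.
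\]

\begin{lemma}
i. $F_{n}'>0$ on $(0,\pi/n)$ for $n\geq2$, and $F_{1}'>0$ on $(0,\pi/4]$.

ii. The function $F_{1}-(1+\sigma)^{2}$ is strictly increasing on $(0,\pi/4]$ and has a zero $\varepsilon_{\ast}$ there. The number $a_{\ast}=F_{1}(\varepsilon_{\ast})^{-1/2}$ lies in $(3/4,1)$.
\end{lemma}

\begin{proof}
i. We have $F_{n}'=\sin\varepsilon\cos\varepsilon+(\pi/n-\varepsilon)\cos2\varepsilon$. This is positive in the stated ranges when $\varepsilon\leq\pi/4$. If $n\geq2$ and $\pi/4<\varepsilon<\pi/n$, put $\eta=\pi/2-\varepsilon$. Then $F_{n}'\geq\frac12\sin2\eta-\eta\cos2\eta>0$.

ii. On $(0,\pi/4]$ we have $\sigma'=F_{1}'/(\pi-\varepsilon)^{2}$ and $0<\sigma\leq2/(3\pi)$. So the derivative of our function is
\[
F_{1}'\bigl(1-2(1+\sigma)(\pi-\varepsilon)^{-2}\bigr)>0.
\]
The function equals $-1$ at $0$, and $\frac12+\frac{3\pi}{8}-(1+\frac{2}{3\pi})^{2}>0$ at $\pi/4$. Finally, $1/a_{\ast}=1+\sigma(\varepsilon_{\ast})\in(1,4/3)$.
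\end{proof}

\begin{definition}
Let $a$ be admissible.

i. Put $p_{b}=\sqrt{a(R-a)}$ if $a<R$, and $p_{b}=0$ otherwise.

ii. If $n=1$ and $a<a_{\ast}$, put $p_{c}=0$. Otherwise define $\varepsilon$ and $p_{c}$ by
\begin{equation}\label{contact}
a^{2}F_{n}(\varepsilon)=1,\qquad p_{c}^{2}=\frac{a^{2}\sin\varepsilon\cos\varepsilon}{\pi/n-\varepsilon},
\end{equation}
where $\varepsilon\in(0,\varepsilon_{\ast}]$ for $n=1$ and $\varepsilon\in(0,\pi/n]$ for $n\geq2$. At $\varepsilon=\pi/n$ we take the limiting value of $p_{c}$, which is $1$ for $n=2$ and $\infty$ for $n\geq3$.
\end{definition}

By Lemma 3, $\varepsilon$ exists and is unique. For $n=1$ and $a\geq a_{\ast}$ we have $a^{2}+p_{c}^{2}=a^{2}(1+\sigma)\geq a^{2}\sqrt{F_{1}}=a$. Thus
\begin{equation}\label{cross}
p_{c}^{2}\geq a(1-a),\quad\text{with equality for }a=a_{\ast}.
\end{equation}
Numerically $a_{\ast}\approx0.862$, and there $2\pi p_{c}/a_{\ast}\approx2.512$.

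\begin{proposition}
For admissible $a$ and $p=\max\{p_{b},p_{c}\}$, the ply $P(n,a,p)$ is an $R$-rope.
\end{proposition}

\begin{proof}
The curvature is at most $1/R$ because $p\geq p_{b}$. By Lemma 2 it suffices to show that $MDC\geq2$. This is clear for $p=\infty$, so let $p<\infty$.

Consider two points of the ply whose azimuths differ by $-2\theta$, with $|\theta|\leq\pi/2$. Their heights differ by $2p(\pi j/n-\theta)$ for some integer $j$, and we may assume $j\geq0$. One quarter of their squared distance is
\[
D=a^{2}\sin^{2}\theta+p^{2}(\pi j/n-\theta)^{2}.
\]
If their chord is normal to the ply, then $\partial D/\partial\theta=0$, that is,
\begin{equation}\label{crit}
a^{2}\sin\theta\cos\theta=p^{2}(\pi j/n-\theta).
\end{equation}
For $j=0$ this forces $\theta=0$, and the points coincide. So let $j\geq1$. We must show that $D\geq1$.

\textbf{Case 1.} $p_{c}>0$. Let $\theta_{1}=\min\{\pi/n,\pi/2\}$ and
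\[
G(\theta)=a^{2}\sin^{2}\theta+p_{c}^{2}(\pi/n-\theta)^{2}.
\]
Then $D\geq G(\min\{|\theta|,\theta_{1}\})$, so it is enough to prove
\begin{equation}\label{G}
G\geq1\quad\text{on }[0,\theta_{1}].
\end{equation}
If $(n,a)=(2,1)$, this follows from $\pi/2-\theta\geq\cos\theta$. Otherwise $\varepsilon<\pi/n$, and \eqref{contact} gives
\[
G(\varepsilon)=1,\qquad G'(\varepsilon)=0,\qquad G''(\varepsilon)=\frac{2a^{2}F_{n}'(\varepsilon)}{\pi/n-\varepsilon}>0.
\]
The function $G'$ is concave on $[0,\theta_{1}]$. So it is negative before $\varepsilon$, positive just after $\varepsilon$, and changes sign at most once more. Therefore the minimum of $G$ is $G(\varepsilon)$ or $G(\theta_{1})$.

For $n\geq2$ we have $G(\theta_{1})=a^{2}\sin^{2}(\pi/n)\geq1$. For $n=1$ we have $G(\theta_{1})=a^{2}+\pi^{2}p_{c}^{2}/4$, which is at least $1$ if $a\geq1$. If $a_{\ast}\leq a<1$, then $(1+a)/a<7/3<\pi^{2}/4$. Together with \eqref{cross}, this gives $1-a^{2}\leq\pi^{2}p_{c}^{2}/4$. This proves \eqref{G}.

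\textbf{Case 2.} $n=1$ and $a<a_{\ast}$. Here $p^{2}\geq a(1-a)$. Equation \eqref{crit} gives $a^{2}\geq\pi p^{2}$, and hence $a\geq\pi/(1+\pi)>3/4$. Moreover
\[
D\geq a^{2}\sin^{2}\theta+a(1-a)(\pi-|\theta|)^{2},
\]
and the right side is concave in $a$. At $a=a_{\ast}$ it is at least $1$, by \eqref{cross} and \eqref{G}. At $a=3/4$ it decreases in $|\theta|\in[0,\pi/2]$, since $3\sin2|\theta|<\pi\leq2(\pi-|\theta|)$. So it is then at least $\frac{9}{16}+\frac{3\pi^{2}}{64}>1$. Hence $D\geq1$.
\end{proof}

We turn to arbitrary ropes on $S_{a}$. Fix $\varepsilon\in[0,\pi/2)$ and put $b=a\cos\varepsilon$. Assume that
\begin{equation}\label{hyp}
a\sin\varepsilon\leq1\qquad\text{and}\qquad a+b>1.
\end{equation}
Let $g(t)=1-a^{2}-b^{2}+2ab\cos t$. A point of $S_{a}$ and a point of $S_{b}$, whose azimuths differ by $t$ and whose heights differ by $\zeta$, have squared distance $1+\zeta^{2}-g(t)$. So a closed unit ball centered on $S_{a}$ meets $S_{b}$ in a translate of
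\[
\Delta=\{(t,\zeta):|t|<\pi,\ \zeta^{2}\leq g(t)\}.
\]
By \eqref{hyp}, $g(0)>0>g(\pi)$ and $g(\varepsilon)=1-a^{2}\sin^{2}\varepsilon\geq0$. Thus $\Delta$ is a closed disc with smooth boundary. It is symmetric in both axes and contains $(\varepsilon,0)$. Along a rope on $S_{a}$, define
\[
M(s)=\max_{(t,\zeta)\in\Delta}\bigl(|z'(s)|\,t+|\varphi'(s)|\,\zeta\bigr).
\]

\begin{proposition}
For every rope $K\subset S_{a}$ and every $H>0$,
\[
\int_{K_{H}}M\,ds\leq\pi(H+2).
\]
\end{proposition}

\begin{proof}
Let $(t(\tau),\zeta(\tau))$ be a regular parametrization of $\partial\Delta$. Define a $C^{1}$ map from $K\times\partial\Delta$ to $(\mathbf{R}/2\pi\mathbf{Z})\times\mathbf{R}$ by
\[
\Psi(s,\tau)=\bigl(\varphi(s)+t(\tau),\ z(s)+\zeta(\tau)\bigr).
\]
Its Jacobian is $J=\varphi'\dot{\zeta}-z'\dot{t}$. Regard the target as the set of coordinates of points $y\in S_{b}$.

The preimages of $y$ correspond one to one to the points of $K$ at distance $1$ from $y$. At a preimage, $J\neq0$ exactly when $(\varphi',z')$ is transversal to $\partial\Delta$. This happens exactly when $K$ crosses the unit sphere about $y$ transversally. By Lemma 1, each $y$ has at most two preimages with $J\neq0$.

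The image of $K_{H}\times\partial\Delta$ lies between the heights $-1$ and $H+1$. The area formula [F, 3.2.3] therefore gives
\[
\int_{K_{H}}\oint|J|\,d\tau\,ds\leq2\cdot2\pi(H+2).
\]
For fixed $s$, the inner integral is the total variation of the linear function $\varphi'\zeta-z't$ around $\partial\Delta$. By the symmetries of $\Delta$, this function has maximum $M$ and minimum $-M$ on $\partial\Delta$. So the inner integral is at least $4M$.
\end{proof}

\begin{proposition}
Put
\[
m=\varepsilon-\sin\varepsilon\cos\varepsilon\geq0,\qquad
\varrho=\bigl(a^{-2}-\sin^{2}\varepsilon+\sin^{2}\varepsilon\cos^{2}\varepsilon\bigr)^{1/2}.
\]
Then $M\geq\varrho+m|z'|$. Equality holds only where $\varrho|z'|=\sin\varepsilon\cos\varepsilon$.
\end{proposition}

\begin{proof}
Let $h(t)=g(t)/a^{2}+(t-m)^{2}$. Then $h''(t)=2-2\cos\varepsilon\cos t$, so $h$ is strictly convex. Also $h'(\varepsilon)=0$ and $h(\varepsilon)=\varrho^{2}$. Hence $h\geq\varrho^{2}$, with equality only at $\varepsilon$.

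It follows that the elliptical disc
\[
E=\{(t,\zeta):(t-m)^{2}+\zeta^{2}/a^{2}\leq\varrho^{2}\}
\]
lies in $\{\zeta^{2}\leq g(t)\}$. The components of the latter set are $\Delta$ and its translates by multiples of $2\pi$. Since $E$ is connected and contains $(\varepsilon,0)$, we get $E\subset\Delta$. Moreover, $E$ meets $\partial\Delta$ only where $t=\varepsilon$.

Since $z'^{2}+a^{2}\varphi'^{2}=1$, the point
\[
(t,\zeta)=\bigl(m+\varrho|z'|,\ a^{2}\varrho|\varphi'|\bigr)
\]
belongs to $E$. At this point $|z'|t+|\varphi'|\zeta=\varrho+m|z'|$. Unless $t=\varepsilon$, the point is interior to $\Delta$, and then $M$ is strictly larger.
\end{proof}

\begin{remark}
For $a\geq1$ we may take $\varepsilon=0$, so that $m=0$ and $\varrho=1/a$. Then $\ell(K_{H})\leq\pi a(H+2)$ for every rope on $S_{a}$, whatever its number of strands. When $H$ is an even integer, the circles at heights $0,2,\dots,H$ attain this bound.
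\end{remark}

\subsection{Proof of Theorem 2}

\begin{proof}
The ply is an $R$-rope by Proposition 3. Each of the $n$ strands of $K$ meets every horizontal plane, so
\begin{equation}\label{levels}
\int_{K_{H}}|z'|\,ds\geq nH.
\end{equation}
Minkowski's inequality then gives
\begin{equation}\label{mink}
\ell(K_{H})^{2}\geq n^{2}H^{2}+a^{2}\Theta(K_{H})^{2}.
\end{equation}
Thus the first inequality of (c) implies the second. We prove (a), (b) and the first inequality of (c) in three cases.

\textbf{Case 1.} $p_{b}\geq p_{c}$. Then $a<R$ and $\nu=(1-a/R)^{-1/2}$. By Theorem 1a, every component of $K$ is a strand on which $z$ is monotone. Applying Theorem 1a to each strand gives (a). If $K$ is periodic, then so is each strand. In the equality case each strand is then a helix of curvature $1/R$ on $S_{a}$, by Theorem 1b. Such a helix has pitch $2\pi p_{b}$. These arguments use only $K\subset Z_{a}$.

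On $S_{a}$ we have $a^{2}\varphi'^{2}=|x'|^{2}=-x\cdot x''\leq a/R$ almost everywhere. This gives $|\varphi'|\leq|z'|/p_{b}$, and hence $\Theta(K_{H})\leq nH/p$.

\textbf{Case 2.} $p_{c}>p_{b}$ and $(n,a)=(2,1)$, so that $p=1$. Again we assume only $K\subset Z_{1}$. By Lemma 1, points of different components at the same height are antipodal points of $S_{1}$. Hence there are no components besides the two strands, and these are graphs $z\mapsto(\pm x(z),z)$ with $|x|=1$. Lemma 1 also gives
\[
4\leq|x(z_{1})+x(z_{2})|^{2}+(z_{1}-z_{2})^{2}=4-|x(z_{1})-x(z_{2})|^{2}+(z_{1}-z_{2})^{2}.
\]
So $|\varphi'|\leq|z'|$. This gives $\ell(K_{H})\leq2\sqrt{2}\,H$ and $\Theta(K_{H})\leq2H$. Equality in the length bound forces $|\varphi'|=|z'|$, and then both strands are helices of pitch $2\pi$.

\textbf{Case 3.} $p_{c}>p_{b}$ and $(n,a)\neq(2,1)$. Take $\varepsilon$ from \eqref{contact}. Then $0<\varepsilon<\pi/2$ and $a\sin\varepsilon\leq1$. Also $a+b>1$, because either $a>1$, or $a>3/4$ and $\varepsilon<\pi/4$. So \eqref{hyp} holds.

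Write $k=\sin\varepsilon\cos\varepsilon$. By \eqref{contact},
\[
\nu^{2}=1+\frac{\pi/n-\varepsilon}{k}=\frac{\pi/n-m}{k},\qquad
\varrho^{2}=\Bigl(\frac{\pi}{n}-\varepsilon\Bigr)k+k^{2}=k^{2}\nu^{2}.
\]
Therefore $\varrho=k\nu$ and $\pi-nm=n\varrho\nu$. Propositions 4 and 5 and inequality \eqref{levels} give
\begin{equation}\label{main}
\varrho\,\ell(K_{H})+nmH\leq\int_{K_{H}}M\,ds\leq\pi(H+2).
\end{equation}
Thus $\ell(K_{H})\leq n\nu H+2\pi/\varrho$, which is (a).

Suppose that $K$ is periodic, with length $n\nu$ per unit height. Then the two outer terms of \eqref{main} differ by a bounded amount as $H\rightarrow\infty$. So the periodic, continuous and nonnegative function $M-\varrho-m|z'|$ vanishes identically. By Proposition 5, $|z'|=1/\nu$ everywhere. By continuity, $z'$ and $\varphi'$ are constant on each component. Hence every component is a strand, and is a helix of pitch $2\pi p$ (a vertical line if $p=\infty$).

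For (c), first let $p<\infty$. The number $\zeta_{0}=p(\pi/n-\varepsilon)$ is positive and satisfies $\zeta_{0}^{2}=g(\varepsilon)$. So $(\varepsilon,\zeta_{0})\in\Delta$, and Proposition 4 gives
\[
\varepsilon nH+\zeta_{0}\,\Theta(K_{H})\leq\pi(H+2).
\]
That is, $\Theta(K_{H})\leq nH/p+2\pi/\zeta_{0}$. If $p=\infty$, then (a) and \eqref{mink} give $\Theta(K_{H})=O(\sqrt{H})$.

It remains to complete (b) in all cases. Two helices of opposite handedness on $S_{a}$ intersect, so the handedness is common. Suppose that $n\geq2$ and $p=p_{c}$, and that two strands differ in azimuth by $2\delta<2\pi/n$ at equal heights.

If $\delta<\varepsilon$, their distance is at most $2a\sin\delta<2$. If $\delta\geq\varepsilon$, then one quarter of their squared distance is at most
\[
a^{2}\sin^{2}\varepsilon+p^{2}(\delta-\varepsilon)^{2}<a^{2}\sin^{2}\varepsilon+p^{2}(\pi/n-\varepsilon)^{2}=1.
\]
Both conclusions contradict Lemma 1. Hence the strands are equally spaced.
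\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
In Cases 1 and 2 above, the proofs of (a) and (b) assumed only $K\subset Z_{a}$. This proves the first statement and (iii).

If $a<1$, every component of a rope in $Z_{a}$ is a strand, by Theorem 1a. Two strands would contain points at distance at most $2a<2$, so $n=1$ by Lemma 1. It remains to check that $p_{b}\geq p_{c}$ in (i) and (ii). For $a\leq a_{\ast}$ and any $R\geq1$, this follows from Definition 4 and \eqref{cross}.

Let $R\geq8/7$ and $a_{\ast}<a<1$, and take $\varepsilon$ from \eqref{contact}. The function
\[
q(r)=r^{2}\sin^{2}\varepsilon+r(R-r)(\pi-\varepsilon)^{2}
\]
is concave in $r$. By \eqref{cross} and \eqref{G}, applied at the radius $a_{\ast}$, we have $q(a_{\ast})\geq1$. By $\sin\varepsilon\geq2\varepsilon/\pi$ and the Cauchy--Schwarz inequality,
\[
q(1)\geq\frac{4\varepsilon^{2}}{\pi^{2}}+\frac{(\pi-\varepsilon)^{2}}{7}\geq\frac{\pi^{2}}{\pi^{2}/4+7}>1.
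\]
Hence $q(a)\geq1=a^{2}\sin^{2}\varepsilon+p_{c}^{2}(\pi-\varepsilon)^{2}$. This is the inequality $p_{b}\geq p_{c}$.
\end{proof}

\begin{remark}
For perfectly flexible rope and $a_{\ast}<a<1$, Theorem 2 shows that the closely packed helix is optimal on the wall of $Z_{a}$. We have not proved that it is optimal in the whole pipe. Proposition 5 uses that the rope has no radial velocity. For very wide pipes, the problem leads to Kusner's conjecture \emph{[K]} that ropes cannot be packed with density greater than $\pi/\sqrt{12}$, which we do not address.
\end{remark}

\section{References}

\noindent[BO] J. Bohr and K. Olsen, \textit{The ancient art of laying rope}, EPL \textbf{93} (2011) 60004.

\noindent[CKS] J. Cantarella, R. B. Kusner and J. M. Sullivan, \textit{On the minimum ropelength of knots and links}, Invent. Math. \textbf{150} (2002) 257--286.

\noindent[Ch] G. D. Chakerian, \textit{An inequality for closed space curves}, Pacific J. Math. \textbf{12} (1962) 53--57.

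\noindent[D] O. C. Durumeric, \textit{Local structure of ideal shapes of knots}, Topology Appl. \textbf{154} (2007) 3070--3089. Statements are numbered as in the arXiv version of 2002.

\noindent[F] H. Federer, \textit{Geometric measure theory}, Springer, 1969.

\noindent[GG] B. R. Greenvall and G. M. Grason, \textit{Helical close-packing of anisotropic tubes}, arXiv:2405.02514.

\noindent[GM1] H. Gerlach and H. von der Mosel, \textit{What are the longest ropes on the unit sphere?}, Arch. Ration. Mech. Anal. \textbf{201} (2011) 303--342.

\noindent[GM2] H. Gerlach and H. von der Mosel, \textit{On sphere-filling ropes}, Amer. Math. Monthly \textbf{118} (2011) 863--876.

\noindent[K] R. Kusner, \textit{On thickness and packing density for knots and links}, arXiv:math/0203285.

\noindent[KT] A. R. Klotz and F. Thompson, \textit{Ropelength-minimizing concentric helices and non-alternating torus knots}, arXiv:2504.00861.

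\noindent[LSDR] R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, \textit{Thickness of knots}, Topology Appl. \textbf{91} (1999) 233--244.

\noindent[MMTB] A. Maritan, C. Micheletti, A. Trovato and J. R. Banavar, \textit{Optimal shapes of compact strings}, Nature \textbf{406} (2000) 287--290.

\noindent[NH] S. Neukirch and G. H. M. van der Heijden, \textit{Geometry and mechanics of uniform $n$-plies: from engineering ropes to biological filaments}, J. Elasticity \textbf{69} (2002) 41--72.

\noindent[O] J. O'Hara, \textit{Ideal, best packing, and energy minimizing double helices}, arXiv:1104.0489.

\noindent[OB] K. Olsen and J. Bohr, \textit{The generic geometry of helices and their close-packed structures}, Theor. Chem. Acc. \textbf{125} (2010) 207--215.

\noindent[PP] S. Przyby\l{} and P. Piera\'{n}ski, \textit{Helical close packings of ideal ropes}, Eur. Phys. J. E \textbf{4} (2001) 445--449.

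\noindent[SM] A. Stasiak and J. H. Maddocks, \textit{Best packing in proteins and DNA}, Nature \textbf{406} (2000) 251--253.

\end{document}
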